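\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gi}{\Gamma_\infty}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
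\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title[Monodromies at infinity in arbitrary characteristic]{Monodromies at infinity of non-tame polynomials in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the concentration theorem of Takeuchi and Tib\u ar for the monodromy at infinity from $\CC$ to every algebraically closed field. No condition is imposed on the characteristic, so the monodromy may be wildly ramified. For polynomials with generic coefficients and any support spanning $\RR^n$, we determine the Jordan blocks for all non-atypical tame eigenvalues and all non-atypical wild slopes. For every polynomial which is non-degenerate at infinity, we show that the tame part has the same Jordan blocks as over $\CC$.
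\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$ and let $f\colon\Af^n_k\to\Af^1_k$ be a polynomial map. Its fiber near infinity is the hypersurface $F=\{f=t\}$ over $K=k((1/t))$. Fix a prime $\ell\ne p$ and write $H^j(F)$, $H^j_c(F)$ for the $\Ql$-cohomology groups of $F_{\overline K}$. The action on them of the absolute Galois group $I$ of $K$ is the \emph{monodromy at infinity} of $f$. An open subgroup of $I$ acts unipotently, with logarithm $N$, and there is a decomposition
\[
H^j(F)=\bigoplus_\rho H^j(F)_\rho
\]
according to the irreducible constituents $\rho$. Each $\rho$ is either a tamely ramified character $\lambda$ of finite order, or is \emph{wild} and has a slope $s>0$. We write $H^j(F)_s$ for the part of slope $s$. For $k=\CC$ the $H^j(F)_\lambda$ are the generalized eigenspaces of the monodromy along a large circle, and $N$ gives its Jordan blocks.

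Let $\Gi(f)$ be the convex hull of $\{0\}\cup\supp f$. For a face $\gamma$ let $f_\gamma$ be the sum of the terms of $f$ with exponents in $\gamma$. A face is \emph{at infinity} if it does not contain $0$.

\begin{definition}
The polynomial $f$ is \emph{non-degenerate at infinity} if the scheme $\{f_\delta=0\}\subset\Gm^n$ is smooth for each face at infinity $\delta$. It is \emph{generic} if its non-zero coefficients are algebraically independent over the prime field.
\end{definition}

For $p=0$ generic polynomials are non-degenerate at infinity. For $p>0$ they need not be.

Over $\CC$, for non-degenerate $f$ such that $\Gi(f)$ contains a segment of each axis, the cohomology of $F$ is concentrated by Broughton \cite{Br}. The eigenvalues were then found by Libgober--Sperber \cite{LS}, and the Jordan blocks by Matsui--Takeuchi \cite{MT} and Stapledon \cite{St}. Takeuchi and Tib\u ar \cite{TT} removed the condition on the axes. Assuming only $\dim\Gi(f)=n$, they proved concentration and computed the Jordan blocks for all eigenvalues outside an explicit finite set $A_f$. See \cite{Sai,ST,Wa} for later work over $\CC$.

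For $p>0$, Denef--Loeser \cite{DL} showed that the monodromy at infinity of a non-degenerate $f$ is tamely ramified if $p$ divides none of the lattice distances $d_\delta$ of the faces at infinity. The results on toric exponential sums in \cite{AS,Fu2,RL} also rest on non-degeneracy conditions involving $p$. For Laurent polynomials with $n+1$ non-constant terms, the local monodromy is described in all characteristics by Katz's theory of hypergeometric sheaves \cite[Chapter 8]{Ka}.

Here we allow every $p$. In Definition \ref{def:atyp} we single out finitely many \emph{atypical} representations $\rho$ by means of certain faces of $\Gi(f)$. The case $k=\CC$ of the next result gives the main theorem of \cite{TT}.

\begin{theorem}\label{thm:conc}
Assume that $\dim\Gi(f)=n$ and that $f$ is non-degenerate at infinity or generic.
\begin{enumerate}
\item If $\rho$ is not atypical, then $H^j_c(F)_\rho\simeq H^j(F)_\rho$ for all $j$, and
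\[
H^j(F)_\rho=0\qquad(j\neq n-1).
\]
The weight filtration of $H^{n-1}(F)_\rho$ is the monodromy filtration of $N$ centered at $n-1$.
\item Every atypical tame character belongs to $A_f$.
\item If $f$ is non-degenerate at infinity and $p\nmid d_\delta$ for all non-admissible faces $\delta$, then no wild representation is atypical.
\end{enumerate}
\end{theorem}

The main difficulty is to find the Jordan blocks in the wild part, which the normal crossing computations used over $\CC$ do not reach. Put $A=\supp f\setminus\{0\}$, and let $\alpha$ be a slope $s>0$ or a tame character $\lambda\ne1$. In Section \ref{sec:4} we define a Laurent polynomial $\cE_\alpha(A;y)$, which is computed from $A$ and $p$ by a finite polyhedral procedure.

\begin{theorem}\label{thm:jordan}
Let $p>0$ and let $f$ be generic with $\dim\Gi(f)=n$. Then $\alpha$ is atypical if and only if $\cE_\alpha(A\cap\gamma;y)\ne0$ for some atypical face $\gamma$. If $\alpha$ is not atypical, the numbers $n_{\alpha,m}$ of Jordan blocks of size $m$ of $N$ on $H^{n-1}(F)_\alpha$ are given by
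\begin{equation}\label{eq:main}
\sum_{m\ge1}n_{\alpha,m}\,(y^{m-1}+y^{m-3}+\dots+y^{1-m})
=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}(-y)^{|S|-n}\,\cE_\alpha(A\cap\ZZ^S;y),
\end{equation}
where the term indexed by $S$ is computed in the lattice $\ZZ^S$.
\end{theorem}

For the largest blocks the answer is simple. Let $n\ge2$, and let $q_1,\dots,q_l$ be the vertices of $\Gi(f)$ in the interior of the cone $\RR_+\Gi(f)$, with lattice distances $d_1,\dots,d_l$. Write the sum of the terms of $f$ on the ray $\RR_+q_i$ as $f_i(x^{q_i/d_i})$, where $f_i$ is a polynomial in one variable. Let $m_i(s)$ be the dimension of the slope $s$ part of the permutation representation of $I$ on the roots of $f_i-t$, and set
\[
\theta_i=\max\{\theta\mid \theta q_i\text{ lies in the convex hull of }A\setminus\RR q_i\}<1 .
\]

\begin{theorem}\label{thm:max}
In the situation of Theorem \ref{thm:jordan}, let $n\geq 2$ and let $s>0$ be a non-atypical slope. The number of Jordan blocks of the maximal possible size $n$ in $H^{n-1}(F)_s$ is
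\[
\sum_{i\colon s<1-\theta_i}m_i(s).
\]
\end{theorem}

Over $\CC$ every $q_i$ contributes \cite[Theorem 1.3]{TT}, in agreement with $\theta_i<1$. For $p>0$ its blocks survive exactly below the threshold $1-\theta_i$. Example \ref{ex:wild} shows that the wild Jordan blocks are not determined by $\Gi(f)$ and $p$, so the support has to enter these formulas.

The proof of Theorem \ref{thm:jordan} uses stationary phase on the Berkovich torus. We split the cohomology into tensor products of a local factor, attached to a stationary point, and a factor whose weights can be computed. The key step is that $N$ vanishes on the local factor, even when the stationary point is inseparable (Proposition \ref{prop:local}).

For the tame part we can treat all non-degenerate polynomials, all degrees and all eigenvalues, including atypical ones.

\begin{theorem}\label{thm:tame}
Let $f$ over $k$ and $\tilde f$ over $\CC$ be non-degenerate at infinity with $\Gi(f)=\Gi(\tilde f)$. For every $j$ and every tame character $\lambda$, the Jordan blocks of $N$ on $H^j(F)_\lambda$ have the same sizes as those of the $j$-th monodromy at infinity of $\tilde f$ for a root of unity of the same order as $\lambda$.
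\end{theorem}

In particular the formulas of \cite{TT} hold unchanged for tame $\lambda\notin A_f$. We give no formula for the wild Jordan blocks when the coefficients are special or the slope is atypical.

\section{Preliminaries}\label{sec:2}

Assume $\dim\Gi(f)=n$. Following \cite{TT}, a face $\gamma\ni0$ of $\Gi(f)$ is \emph{atypical} if its cone of inner normal vectors is not contained in $\RR^n_+$. A face at infinity is \emph{admissible} if it lies in no atypical face. For a face at infinity $\delta$, consider the linear form on the linear span of $\delta$ which equals $1$ on $\delta$. Its values on the lattice points of this span form a group $\frac1{d_\delta}\ZZ$, and $d_\delta>0$ is the \emph{lattice distance} of $\delta$. The set $A_f$ consists of $1$ and of the tame characters $\lambda$ with $\lambda^{d_\delta}=1$ for some non-admissible $\delta$.

\begin{definition}\label{def:atyp}
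For a face $\gamma\ni0$ put $F_\gamma=\{f_\gamma=t\}\subset\Gm^n$. An irreducible representation of $I$ is \emph{atypical} if it is trivial or is a constituent of some $H^j_c(F_\gamma)$ with $\gamma$ atypical. A slope $s>0$ is \emph{atypical} if it is the slope of an atypical representation.
\end{definition}

Our objects are defined over $K_0=k_0((1/t))$ for a finitely generated field $k_0$, so the Galois group of $K_0$ acts on their cohomology. After a finite extension of $K_0$ the constituents are unramified and have Frobenius weights. For a complex $H$ with such an action and $d\in\ZZ$ we put
\[
\wt_d(H)=\sum_{j,m}(-1)^{j-d}\dim\Gr^W_{d+m}H^j\cdot y^m .
\]
This is additive in triangles, and $\wt_{d+e}(H\otimes H')=\wt_d(H)\wt_e(H')$. We use the following theorem of Deligne \cite[\S1.8]{De}.
\begin{itemize}
\item[(W)] For a lisse sheaf pure of weight $d$ on an open subset of $\Af^1_{k_0}$, the weight filtration of the local representation at infinity is the monodromy filtration centered at $d$.
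\end{itemize}
This property passes to direct summands stable under an open subgroup.

We now introduce the polyhedra that replace the faces of $\Gi(f)$ in the wild part. Let $p>0$. We write $|\cdot|_p$ for the $p$-adic absolute value and $m'$ for the prime-to-$p$ part of an integer $m>0$. Let $M$ be a lattice of rank $d$. For $i$ in a finite set $E$, let $v_i\in M$, $h_i\in\ZZ$ and $c_i\in k$ be given, with the $c_i$ algebraically independent over $\FF_p$. For $w\in M^*_\RR$ put
\[
r_i=r_i(w)=h_i+\langle w,v_i\rangle,\qquad E_+=\{i\mid r_i>0\},\qquad L=\sum_{i\in E_+}\RR v_i .
\]
For $i\in E_+$ let $p_i$ be the largest power of $p$ with $p_ir_i\le\max_j r_j$. Put $\tilde v_i=p_iv_i$, and let $M_+$ be the lattice generated by the $\tilde v_i$. Rescaling exponents by powers of $p$ is an idea of Adolphson--Sperber \cite{AS}; letting the powers vary is suggested by the Frobenius flocks of \cite{BDP}.

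Divide $E_+$ into \emph{blocks} $E_1,E_2,\dots$, the level sets of $p_ir_i$ in decreasing order. Let $\overline M_a\subset M_+/pM_+$ be spanned by the $\tilde v_i$ of the first $a$ blocks. Define $C(w)\subset\Spec k[M_+]$ by
\begin{equation}\label{eq:system}
\sum_{i\in E_a}c_i^{p_i}x^{\tilde v_i}\otimes \tilde v_i=0\quad\text{in }k[M_+]\otimes\overline M_a/\overline M_{a-1}\qquad(a=1,2,\dots).
\end{equation}
Choose $J\subset E_+$ such that each $J\cap E_a$ gives a basis of $\overline M_a/\overline M_{a-1}$. Then $\tilde v_i=\sum_{j\in J}\kappa_{ij}\tilde v_j$, where
\begin{equation}\label{eq:kappa}
\kappa_{ij}\in\ZZ_{(p)},\qquad p\mid\kappa_{ij}\ \text{ if }\ p_jr_j<p_ir_i .
\end{equation}
The system \eqref{eq:system} consists of the $\dim L$ equations $\sum_{i\in E_a}\kappa_{ij}c_i^{p_i}x^{\tilde v_i}=0$ with $j\in J\cap E_a$.

\begin{lemma}\label{lem:finite}
The scheme $C(w)$ is finite. If it is not empty, the differences $\tilde v_i-\tilde v_j$ with $i,j$ in a common block span $L$. In that case $w|_L$ is the unique solution of some of the finitely many equations $r_j=|\kappa|_p\,r_i$, where $\kappa$ is the $v_j$-coordinate of $v_i$ in a basis of $L$ extracted from $(v_i)_{i\in E_+}$.
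\end{lemma}

\begin{proof}
The equations are independent linear forms in the quantities $c_i^{p_i}x^{\tilde v_i}$. If the coefficients are allowed to vary in $\Gm^{E_+}$, the total solution set therefore has dimension at most $|E_+|$. So its generic fiber is finite.

The scheme $C(w)$ is invariant under the common kernel of the characters $\tilde v_i-\tilde v_j$, for $i$ and $j\in J$ in a common block with $p\nmid\kappa_{ij}$. If it is not empty, these characters span $L$. For such a pair the $v_j$-coordinate of $v_i$ is $\kappa=\kappa_{ij}p_j/p_i$, and $p_ir_i=p_jr_j$ reads $r_j=|\kappa|_p\,r_i$.
\end{proof}

\begin{definition}
Put $\mu(w)=[M\cap L:M_+]'\cdot\length C(w)$, with $\mu(w)=1$ if $E_+=\emptyset$. If $\mu(w)\ne0$, we call the polyhedron
\[
P=\{u\in M^*_\RR\mid u|_L=w|_L,\ \ r_i(u)\le0\text{ whenever }v_i\notin L\}
\]
a \emph{node}. For a non-empty face $\tau$ of $P$, let $B_\tau$ be the family of images in $M/(M\cap L)$ of those $v_i\notin L$ for which $r_i$ vanishes on $\tau$. Let $M_\tau$ be the saturated sublattice that it spans.
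\end{definition}

The data $E_+$, $L$ and $\mu=\mu(P)$ are constant on a node $P$. Hence distinct nodes are disjoint. By Lemma \ref{lem:finite} they are rational and can be listed in finitely many steps. Note that $\operatorname{rank}M_\tau=d-\dim L-\dim\tau$.

The length of $C(w)$ is the intersection number of a subtorus of $\Gm^{E_+}$ with a generic translate of a linear space. It is therefore the stable intersection number of a linear subspace with a Bergman fan, and depends only on the $\tilde v_i$, the blocks and $p$; see \cite[\S3.6]{MS} and \cite{HR}. If each block is a circuit in $\overline M_a/\overline M_{a-1}$, the system is binomial. The length is then the index in $M_+$ of the lattice generated by the differences within blocks, or $0$ if this index is infinite.

\begin{example}\label{ex:one}
Let $0<m<p$, let $v_0=(0,1)$, $v_1=(p,1)$, $v_2=(m,1)$ and $h=(1,0,0)$. At $w=(\frac1p,\frac{1-m}{p-1})$ we have $r_0=r_1=pr_2=\frac{p-m}{p-1}$. There is one block, which is a circuit, and $M_+=p\ZZ\times\ZZ$. The differences $(p,0)$ and $(pm,p-1)$ give $\mu(w)=p-1$.
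\end{example}

\section{Stationary phase on tori}\label{sec:3}

In this section $p>0$ and $T=\Spec k[M]$. Let $\Omega$ be a complete algebraically closed extension of $K$ with $\log|t|=1$, enlarged when necessary, and let $V$ be its valuation ring. We compute with coefficients $\cO/\mathfrak m^a$, where $(\cO,\mathfrak m)$ is the ring of integers of $\QQ_\ell(\mu_p)$, and pass to the limit. Write $\cL(g)$ for the Artin--Schreier sheaf of a function $g$, and $\Psi$ for nearby cycles over $V$. We use the following facts.

\begin{itemize}
\item[(F1)] Compactly supported \'etale cohomology of Berkovich spaces satisfies base change, the K\"unneth formula and Poincar\'e duality. It is unchanged by enlarging $\Omega$, and for algebraic constructible sheaves it agrees with the algebraic theory \cite[\S\S5,7]{Be1}.
\item[(F2)] Let $Z$ be open in the special fiber of a $V$-scheme of finite type. The cohomology of the set of analytic points reducing into $Z$ is $R\Gamma(Z,\Psi(\cdot))$ \cite[\S\S4,5]{Be2}.
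\item[(F3)] We have $\cL(g^p)\simeq\cL(g)$, and $\cL(g)$ is canonically trivial where $|g|<1$. If $|b|>1$ then $\Psi\cL(bx)=0$ on $\Af^1_V$ \cite[1.3.1.2]{La}. By (F2), $\cL(bx)$ then has no compactly supported cohomology on the open unit disc.
\item[(F4)] The Fourier transforms with and without supports coincide and preserve perversity \cite[\S1.3]{La}. Thus, if the $v_i$ span $M_\RR$ and the $b_i$ are algebraically independent over $\FF_p$, then $R\Gamma_c(T,\cL(\sum b_ix^{v_i}))$ is concentrated in degree $d$.
\end{itemize}

Let $\trop\colon T_\Omega^{\rm an}\to M^*_\RR$ be the proper map $x\mapsto(v\mapsto\log|x^v|)$, and put $X_w=\trop^{-1}(w)$. For $\xi\in T(k)$ let $U_\xi\subset X_0$ be the open polydisc of points reducing to $\xi$.

Call $\phi=\sum_{i\in E}b_ix^{v_i}$, with $b_i\in\Omega$, \emph{balanced} if the $v_i$ generate $M$ and the numbers $r_i=\log|b_i|$ satisfy $0<r_i<pr_j$ for all $i,j$. The blocks, $J$ and $\kappa_{ij}$ are then defined as in Section \ref{sec:2}, with all $p_i=1$. By \eqref{eq:kappa} the equations
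\begin{equation}\label{eq:crit}
\sum_{i\in E}\kappa_{ij}\,(b_i/b_j)\,x^{v_i}=0\qquad(j\in J)
\end{equation}
have coefficients in $V$. They define a subscheme $\cC\subset T_V$ whose generic fiber is the critical scheme of $\phi$. Its special fiber $C$ is given by a system of the form \eqref{eq:system}.

\begin{lemma}\label{lem:van}
If $\phi$ is balanced, then $\Psi\cL(\phi)$ vanishes outside $C$.
\end{lemma}

\begin{proof}
Suppose that the $j$-th equation fails at a point $\bar x$ of the special fiber. Choose coordinates on $T$ in which the exponent of $x_1$ in $x^{v_i}$ is $\kappa_{ij}$ times a fixed unit of $\ZZ_{(p)}$. Pull back by the universal homeomorphism that raises $x_2,\dots,x_d$ to the $p$-th power. By \eqref{eq:kappa} the terms with $r_i>r_j$ become $p$-th powers, and we may replace them by their $p$-th roots. These are smaller than $b_j$, since $r_i/p<r_j$. The sheaf has become $\cL(b_jg)$, where $g\in V[M]$ and $\partial g/\partial x_1$ is non-zero at the point over $\bar x$. So $g$ is smooth there, and we conclude by (F3) and smooth base change.
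\end{proof}

\begin{proposition}\label{prop:local}
Let $\phi=\sum c_it^{r_i}x^{v_i}$ be balanced, with $r_i\in\QQ$ and the $c_i\in k$ algebraically independent over $\FF_p$. For $\xi\in C(k)$ the complex $R\Gamma_c(U_\xi,\cL(\phi))$ has a single cohomology group $W_\xi$, in degree $d$. Moreover:
\begin{enumerate}
\item $\sum_\xi\dim W_\xi=\length C$;
\item $N=0$ on $W_\xi$, and $W_\xi$ is pure of weight $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $t$ by a root, we may assume $r_i\in\ZZ$. Put $b_i=c_it^{r_i}$. By Lemma \ref{lem:finite} the scheme $C$ is finite. Let $U$ be the union of the $U_\xi$ with $\xi\in C(k)$. By Lemma \ref{lem:van} and (F2), $X_0\setminus U$ has no cohomology. Hence the composite
\begin{equation}\label{eq:split}
R\Gamma_c(U,\cL(\phi))\to R\Gamma_c(T_\Omega,\cL(\phi))\to R\Gamma(T_\Omega,\cL(\phi))\to R\Gamma(X_0,\cL(\phi))
\end{equation}
is an isomorphism. With (F4) this gives the first assertion.

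The same argument works in families. Let $\cH$ be the direct image with compact supports of $\cL(\sum b_ix^{v_i})$ on the space of all coefficients. Let $Y$ be an analytic family of balanced polynomials with the same $C$, lying in the locus where $\cH$ is lisse. By base change, each $R\pr_!(\cL|_{Y\times U_\xi})$ is a direct summand of $\cH|_Y$. So it is a lisse sheaf $\cW_\xi$ placed in degree $d$.

\smallskip
(1) We work modulo $\mathfrak m$. The polynomials $\omega\phi$ with $|\omega|\ge1$ are balanced and have the same $C$. All but finitely many, including $\phi$ itself, lie in the lisse locus. An annulus minus finitely many rigid points is connected. So it is enough to show that $\Psi\cL(\omega_0\phi)$ has Euler characteristic $(-1)^d\length C$ for some $\omega_0$ with $|\omega_0|$ arbitrarily large.

Regard $\omega$ as a variable, and let $\mathcal P$ on $T_\Omega$ be the nearby cycles of $\cL(\omega\phi)$ at $\omega=\infty$. It is supported on the critical locus of $\phi$. At an isolated critical point it is the local Fourier transform of the vanishing cycles of $\phi$, placed in degree $d$ \cite[Lemma 2.1]{Fu1}. By \cite[2.4.3]{La} and Deligne's formula \cite[XVI, 2.4]{SGA7}, its dimension there is the Milnor number. Since $\cC$ is cut out by $d$ equations and $C$ is finite, $\cC$ is flat over $V$ along $C$. Thus the Milnor numbers of the critical points in $T(V)$ add up to $\length C$, and $\Psi\mathcal P$ has the required Euler characteristic.

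It remains to find $\omega_0$ with $\Psi\cL(\omega_0\phi)\simeq\Psi\mathcal P$. Over a valuation ring with algebraically closed fraction field, a constructible complex on the generic fiber has a unique universally locally acyclic (ULA) extension, whose special fiber is the complex of nearby cycles. ULA complexes also descend along filtered colimits of base rings \cite[Theorem 1.7, Proposition 1.8]{HS}.

Let $V_1$ be a valuation ring of $\overline{\Omega(\omega)}$ lying over the place $\omega=\infty$. Its residue field is $\Omega$; let $V_2\subset V_1$ be the preimage of $V$. The ULA extension of $\cL(\omega\phi)$ over $V_2$ restricts along $V_2\to V$ to the ULA extension of $\mathcal P$. It descends to a finitely generated $V$-subalgebra $R\subset V_2$ containing $1/\omega$, and agrees with $\cL(\omega\phi)$ over a dense open subset of $\Spec(R\otimes_V\Omega)$. Choose an $\Omega$-point of this open subset close to the point given by $R\to V_2\to V$. It defines a homomorphism $R\to V$ with the same reduction, at which $\omega$ takes an arbitrarily large value $\omega_0$. Pulling back, we get a ULA extension of $\cL(\omega_0\phi)$ with special fiber $\Psi\mathcal P$. This proves (1).

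\smallskip
(2) Let $D$ be the open polydisc of the coefficients $b_i(1+\beta_i)$ with $|\beta_i|<1$. Put $K_0=\FF_p(c_i)((1/t))$. The substitution $c_i\mapsto c_i(1+\beta_i)$, $t\mapsto t$ defines a ring homomorphism from $K_0$ to the analytic functions on $D$, and $\cH|_D$ is pulled back from $\Spec K_0$. So it is lisse. Since $N$ commutes with the Galois group of $K_0$ up to a Tate twist, it extends to an endomorphism of the $\ell$-adic sheaf $\cH^d|_D$. Composing with the inclusion and the projection of the summand $\cW_\xi$, we obtain an endomorphism of $\cW_\xi$ whose fiber at $\beta=0$ is $N|_{W_\xi}$. If it were non-zero, a multiple of it would reduce to a non-zero nilpotent endomorphism modulo $\mathfrak m$. It therefore suffices to prove, modulo $\mathfrak m$, that
\begin{equation}\label{eq:schur}
\dim\operatorname{End}_D(\cW_\xi)\le1 .
\end{equation}
We do this by a local version of the Plancherel formula.

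We first identify the dual of $\cW_\xi$. For small $w\ne0$ the translate of $\phi$ by $t^w$ is balanced, and its blocks refine those of $\phi$. The differences within its blocks are orthogonal to $w$. By Lemmas \ref{lem:finite} and \ref{lem:van}, $X_w$ has no cohomology. So for the preimage under $\trop$ of a small open ball around $0$, cohomology with and without supports both equal $\bigoplus W_\xi$. By Poincar\'e duality the cup product pairs this space perfectly with its analogue for $-\phi$, and distinct $\xi$ are orthogonal. Hence $\cW_\xi^\vee$ is, up to a twist, the sheaf attached in the same way to $-\phi$.

By duality on $D$ and the K\"unneth formula, $\operatorname{End}_D(\cW_\xi)$ is now dual to
\begin{equation}\label{eq:planch}
H_c^{2|E|+2d}\Big(D\times U_\xi\times U_1,\ \cL\big(\textstyle\sum_i b_i(1+\beta_i)x^{v_i}(1-g^{v_i})\big)\Big),
\end{equation}
where the points of $U_\xi\times U_\xi$ are written as $(x,xg)$ with $g\in U_1$. Integrate first over $\beta$. By (F3) we may replace $U_1$ by
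\[
\Delta=\{g\in U_1\mid |1-g^{v_i}|\le e^{-r_i}\text{ for all }i\in E\}.
\]
On $D\times U_\xi\times\Delta$ the phase differs from $\sum b_i\xi^{v_i}(1-g^{v_i})$ by a function of absolute value $<1$. So the sheaf comes from a lisse sheaf of rank one on $\Delta$, and \eqref{eq:planch} is the $H^0_c$ of that sheaf.

The functions $g^{v_j}-1$ with $j\in J$ are coordinates on $U_1$, because the $v_j$ generate a sublattice of index prime to $p$. We have $g^{v_i}=\prod_j(g^{v_j})^{\kappa_{ij}}$. By \eqref{eq:kappa} and $pr_j>r_i$, the inequalities for $j\in J$ imply all the others. Thus $\Delta$ is a closed polydisc. It is connected, which proves \eqref{eq:schur} and hence $N=0$.

Finally, \eqref{eq:split} makes $W_\xi$ a direct summand of the image of $H^d_c(T_\Omega,\cL(\phi))$ in $H^d(T_\Omega,\cL(\phi))$. This image comes from a pure sheaf of weight $d$ on the $t$-line. Since $N=0$, purity follows from (W).
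\end{proof}

Let $B$ be a finite family of full rank in a lattice of rank $e$, with torus $T_B$. Let $\phi_B$ be the Laurent polynomial with exponents $B$ and algebraically independent coefficients in $k$. We put
\[
\Theta_B(y)=\wt_e R\Gamma(T_B,\cL(\phi_B)),
\]
so that $\Theta_B=1$ if $e=0$. By (F4) and duality this complex lives in degree $e$. Its weights are $\ge e$, so $\Theta_B\in\ZZ[y]$. For the families $B_\tau$ the lattice is always $M_\tau$.

\begin{proposition}\label{prop:dec}
Let $\phi=\sum_{i\in E}c_it^{h_i}x^{v_i}$, with the data of Section \ref{sec:2}. For a node $P$ put $H_P=R\Gamma_c(\trop^{-1}P,\cL(\phi))$. Then $R\Gamma_c(T_\Omega,\cL(\phi))=\bigoplus_PH_P$, compatibly with the Galois action, and
\begin{equation}\label{eq:node}
\wt_d(H_P)=\mu(P)\sum_{\tau}(y^{-1}-y)^{\dim\tau}\,\Theta_{B_\tau}(y),
\end{equation}
where $\tau$ runs through the non-empty faces of $P$, including $P$.
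\end{proposition}

\begin{proof}
Fix $w$, and identify $X_w$ with $X_0$ by the translation by $t^w$. The terms with $r_i\le0$ define a lisse sheaf on $T_V$. Let $\phi_+$ be the sum of the other terms. Raising them to the powers $p_i$ shows that $\cL(\phi_+)$ is pulled back from a balanced polynomial on $\Spec\Omega[M_+]$, whose scheme $C$ is $C(w)$. Over $V$, the map from $T$ to this torus is a composite of smooth maps and universal homeomorphisms. So $X_w$ has no cohomology if $\mu(w)=0$, by Lemma \ref{lem:van} and (F2). As $\trop$ is proper, $R\trop_*\cL(\phi)$ is supported on the finite disjoint union of the nodes. This gives the decomposition.

Fix a node $P$ and pass to a finite extension of $K_0$. Split $T=T_L\times T''$, where $T_L$ has character lattice $M\cap L$, and translate so that $w|_L=0$ on $P$. Then $\trop^{-1}P=X_0\times Z$, where $X_0\subset T_L^{\rm an}$ and $Z$ is the preimage of $P$ in the second factor. On this set each term of $\phi-\phi_+$ has absolute value $\le1$.

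Let $\xi$ run through the points of $T_L(k)$ above $C(w)$. Applying Lemma \ref{lem:van} to the fibers over $Z$, we may replace $X_0$ by the union of the $U_\xi$. On $U_\xi\times Z$ the function $\phi-\phi_+$ differs from $\phi_\xi=(\phi-\phi_+)(\xi,\cdot)$ by a function of absolute value $<1$. Therefore
\[
H_P\simeq\bigoplus_\xi R\Gamma_c(U_\xi,\cL(\phi_+))\otimes R\Gamma_c(Z,\cL(\phi_\xi)).
\]
There are $[M\cap L:M_+]'$ points $\xi$ above each point of $C(w)$, and the maps between the corresponding residue polydiscs are radicial. By Proposition \ref{prop:local} the first factors are pure, of degree and weight $\dim L$, and have total dimension $\mu(P)$.

Stratify $P$ by the relative interiors of its faces. The part of $Z$ over the interior of $\tau$ is the product of the affinoid torus with character lattice $M_\tau$ and of the preimage of an open convex subset of $\RR^{\dim\tau}$. The second factor has the compactly supported cohomology of $\Gm^{\dim\tau}$, and contributes $(y^{-1}-y)^{\dim\tau}$. Discarding constants and terms of absolute value $<1$, we see that $\cL(\phi_\xi)$ comes from the first factor. There it has good reduction, with exponents $B_\tau$. The coefficients remain algebraically independent, because $\xi$ is algebraic over the $c_i$ with $i\in E_+$. By (F2) this factor contributes $\Theta_{B_\tau}$. Summing over $\tau$ gives \eqref{eq:node}.
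\end{proof}

The polynomials $\Theta_B$ are computed by a recursion of the kind used in \cite{DK,DL}.

\begin{lemma}\label{lem:theta}
With $\sigma$ running through the faces of $\Cone(B)$, and $B\cap\sigma$ taken in the saturated sublattice that it spans, we have
\begin{equation}\label{eq:rec}
\Theta_B(y)=\sum_\sigma(y-y^{-1})^{e-\dim\sigma}\,\Theta_{B\cap\sigma}(y^{-1}).
\end{equation}
Moreover, for integers $(h_i)$ outside finitely many hyperplanes,
\[
\Theta_B(1)=\sum_P\mu(P)\sum_\tau|\det B_\tau|',
\]
where $P$ runs through the nodes of $(B,h)$ and $\tau$ through their vertices. These identities determine $\Theta_B$.
\end{lemma}

\begin{proof}
Let $j\colon T_B\to X$ be the affine toric embedding defined by $\Cone(B)$. The monomial map $X\to\Af^B$ is finite. By (F4), $Rj_*\Ql\otimes\cL(\phi_B)$ therefore has the same cohomology with and without supports. On the orbit attached to $\sigma$ the cohomology sheaves of $Rj_*\Ql$ are constant, with the cohomology of $\Gm^{e-\dim\sigma}$ as their stalks. Summing over the orbits and using Poincar\'e duality on each gives \eqref{eq:rec}. By induction on $e$, this determines $\Theta_B(y)-\Theta_B(y^{-1})$, hence all coefficients of $\Theta_B$ but the constant one.

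By Lemma \ref{lem:finite}, $w|_L$ is on each node one of finitely many linear functions of $(h_i)_{i\in E_+}$. A linear dependence in $B_\tau$ would thus impose one of finitely many non-trivial linear relations on $h$. If we avoid these, $B_\tau$ is a rational basis for each vertex $\tau$. It defines an isogeny of separable degree $|\det B_\tau|'$. Since $\cL(x)$ tensored with any Kummer sheaf has Euler characteristic $-1$ on $\Gm$, we get $\Theta_{B_\tau}(1)=|\det B_\tau|'$. Now put $y=1$ in Proposition \ref{prop:dec}.
\end{proof}

\section{Main results}\label{sec:4}

We begin with the concentration. As in \cite{TT}, which follows Sabbah \cite{Sab}, we compare cohomology with and without supports. The fiber $F_{\overline K}$ may now be singular, so we work with regular schemes over imperfect fields.

\begin{proof}[Proof of Theorem \ref{thm:conc} (1)]
Let $k_1=k$ if $f$ is non-degenerate at infinity, and otherwise let $k_1$ be the field generated by the coefficients. For each face at infinity $\delta$, the $k_1$-scheme $\{f_\delta=0\}\subset\Gm^n$ is regular. In the generic case this holds because it is a localization of the smooth universal hypersurface.

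The cone $\RR^n_+$ lies in a cone of the normal fan of $\Gi(f)$. So there is a smooth refinement $\Sigma$ of this fan which contains $\RR^n_+$ as a cone. Then $X_\Sigma\supset\Af^n$, with a normal crossing divisor as complement. Regard $f-t$ as a section of the line bundle attached to $\Gi(f)$, and let $\overline F\subset X_\Sigma\otimes k_1(t)$ be its zero scheme.

Let $\sigma\in\Sigma$ have orbit $O_\sigma$ and supporting face $\gamma$. Up to a torus factor, $\overline F\cap O_\sigma$ is $\{f_\gamma=0\}$ if $0\notin\gamma$, and is $\{f_\gamma=t\}$ if $0\in\gamma$. In the second case it is a localization of $O_\sigma$. So in both cases it is empty or a regular divisor in the orbit. It follows that $\overline F$ is regular and that the toric boundary cuts out a normal crossing divisor on it.

Let $j\colon F\to\overline F$ be the inclusion. By purity, $R^aj_*\Ql$ is a sum of copies of $\Ql(-a)$ on each $\overline F\cap O_\sigma$. Its formation commutes with extension of the ground field. Hence the cone of $R\Gamma_c(F)\to R\Gamma(F)$ is a successive extension of shifts and twists of the $R\Gamma_c(\overline F\cap O_\sigma)$ with $\sigma\not\subset\RR^n_+$. If $0\notin\gamma$, the group $I$ acts trivially on this complex. If $0\in\gamma$, then $\gamma$ is atypical. So all constituents of the cone are atypical, and $H^j_c(F)_\rho\simeq H^j(F)_\rho$.

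By Artin's theorem $H^j(F)=0$ for $j>n-1$. Since $\Af^n$ and $\Af^n\setminus F$ are smooth and affine, $H^j_c(F)=0$ for $j<n-1$. This proves the concentration. Finally, $H^{n-1}(F)_\rho$ is a summand of the local representation of the image of $R^{n-1}f_!\Ql\to R^{n-1}f_*\Ql$. On a dense open set the source has weights $\le n-1$ and the target has weights $\ge n-1$. So the image is pure there, and (W) applies.
\end{proof}

For the rest of this section $p>0$. To a finite set $A\subset\ZZ^n\setminus\{0\}$ we attach the family in $M=\ZZ^n\times\ZZ$ consisting of $v_0=(0,1)$ with $h_0=1$, and of the vectors $(v,1)$, $v\in A$, with $h=0$.

Let $P$ be a node of this family with $E_+\ne\emptyset$. Then $0\in E_+$. Otherwise the equations of Lemma \ref{lem:finite} would be homogeneous and would force $w|_L=0$, contradicting $r_i>0$. So $r_0$ is a positive constant on $P$, which we denote by $s(P)$. For $s>0$ we define
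\[
\cE_s(A;y)=\sum_{P\colon s(P)=s}\mu(P)\sum_{\tau}(y^{-1}-y)^{\dim\tau}\,\Theta_{B_\tau}(y),
\]
where $\tau$ runs through the non-empty faces of $P$.

For a face at infinity $\delta$ of the convex hull of $\{0\}\cup A$, let $B_\delta$ consist of $v_0$ and the $(v,1)$ with $v\in A\cap\delta$, in the saturated sublattice that they span. Let $\lambda\ne1$ be a tame character. We put $\Theta_{\delta,\lambda}=0$ if $\lambda^{d_\delta}\neq1$. Otherwise $\Theta_{\delta,\lambda}\in\ZZ[y]$ is determined by
\begin{equation}\label{eq:rectame}
\Theta_{\delta,\lambda}(1)=\frac{\Theta_{B_\delta}(1)}{d_\delta'},\qquad
\Theta_{\delta,\lambda}(y)=\sum_{\epsilon}(y-y^{-1})^{\dim\delta-\dim\epsilon}\,\Theta_{\epsilon,\lambda}(y^{-1}),
\end{equation}
where $\epsilon$ runs through the non-empty faces of $\delta$. The next proof shows that such polynomials exist. We define
\[
\cE_\lambda(A;y)=\sum_\delta(y^{-1}-y)^{n-1-\dim\delta}\,\Theta_{\delta,\lambda}(y).
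\]

\begin{proposition}\label{prop:torus}
Let $g$ be a generic Laurent polynomial with support $A$, and let $Z=\{g=t\}\subset\Gm^n$. Let $\alpha$ be a positive slope or a non-trivial tame character. Then
\[
\wt_{n-1}\big(R\Gamma_c(Z)_\alpha\big)=\cE_\alpha(A;y),
\]
and $R\Gamma_c(Z)_\alpha=0$ if and only if $\cE_\alpha(A;y)=0$.
\end{proposition}

\begin{proof}
If $A$ does not span $\RR^n$, we split off a torus, which multiplies both sides by the same power of $y^{-1}-y$. So assume that $A$ spans. Let $c$ be a new transcendental constant and put $\phi=cz(g-t)$ on $T=\Gm^n\times\Gm$. This has the form required in Proposition \ref{prop:dec}. Integration over $z\in\Af^1$ gives $R\Gamma_c(Z)(-1)[-2]$, and $I$ acts trivially on the contribution of $z=0$. Hence
\[
R\Gamma_c(T_\Omega,\cL(\phi))_\alpha\simeq R\Gamma_c(Z)_\alpha(-1)[-2].
\]
By (F4) this complex lives in one degree, so the second assertion follows from the first.

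\smallskip
\emph{The slopes of $H_P$.} For $\sigma\ge0$ let $D_\sigma$ be the disc $|\beta|<e^{-\sigma}$. The substitution $t\mapsto t(1+\beta)$ pulls back representations of $I$ to lisse sheaves on $D_\sigma$. The image in $I$ of the fundamental group of $D_\sigma$ is the ramification group $I^{\sigma+}$. This is the geometric description of the upper numbering; compare \cite{AbS}. Indeed, let $k((\varpi))/K$ be Galois with group $G$, and write $1/t=\pi(\varpi)$. Then $|\pi(X)-1/t|=\prod_{\iota\in G}|X-\iota\varpi|$ for $|X|<1$. So the preimage of $D_\sigma$ is a union of discs, each with stabilizer $G^{\sigma+}$ by \cite[IV, \S3, Lemma 3]{Se}.

Replacing $t$ by $t(1+\beta)$ changes none of the systems \eqref{eq:system}. So the decomposition of Proposition \ref{prop:dec} extends over $D_\sigma$, and $H_P$ is the central fiber of the lisse summand $\cH_P=R\pr_!(\cL|_{D_\sigma\times\trop^{-1}P})$. The phase depends on $\beta$ only through the term $-czt\beta$, and $\log|czt|=r_0$.

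If $r_0\le\sigma$ on $P$, this term has absolute value $<1$. Then $\cH_P$ is constant, so all slopes of $H_P$ are $\le\sigma$. If $r_0>\sigma$ on $P$, integration over $\beta$ gives $R\Gamma_c(D_\sigma,\cH_P)=0$. Then $H_P$ has no coinvariants under $I^{\sigma+}$, so all its slopes are $>\sigma$.

Thus $H_P$ has the single slope $s(P)$ if $E_+\ne\emptyset$, and is tame for the remaining node $P_0=\{r_i\le0\text{ for all }i\}$. For $\alpha=s$ the assertion now follows from \eqref{eq:node}.

\smallskip
\emph{The tame part.} We keep track of $I$ in the proof of \eqref{eq:node} for $P_0$. Let $w$ be a rational point of a face $\tau$. After the translation by $t^w$, an element $\iota\in I$ acts on $T_{B_\tau}$ as the translation by $\iota(t^w)/t^w$, which preserves $\phi_{B_\tau}$. It acts trivially on the cohomology of the other factor.

If $r_0$ does not vanish on $\tau$, then $w$ is zero on $M_\tau$. If only $r_0$ vanishes on $\tau$, then $w$ is integral on $M_\tau$. In both cases $I$ acts trivially. The other faces $\tau$ correspond to the faces at infinity $\delta$, with $B_\tau=B_\delta$ and $\dim\tau=n-1-\dim\delta$. For these, $I$ acts through a cyclic group of translations of order $d'_\delta$.

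This group acts freely and has order prime to $p$. By \cite[Theorem 3.2]{DeL}, applied to the Artin--Schreier covering, the cohomology of $\cL(\phi_{B_\delta})$ is a multiple of its regular representation. The proof of \eqref{eq:rec} is equivariant for translations. A face of $\Cone(B_\delta)$ can have a non-zero $\lambda$-part only if it is one of the $\Cone(B_\epsilon)$. So the $\lambda$-parts of the $\Theta_{B_\delta}$ satisfy \eqref{eq:rectame}. Summing over $\tau$ gives $\cE_\lambda(A;y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}, and of Theorem \ref{thm:conc} (2) for generic $f$ and $p>0$]
A translation of $t$ preserves slopes, tame characters and $N$, so we may assume $f(0)=0$. Proposition \ref{prop:torus}, applied to the $f_\gamma$, gives the description of the atypical $\alpha$. Since $\cE_\lambda(A\cap\gamma;y)=0$ unless $\lambda^{d_\delta}=1$ for some face at infinity $\delta\subset\gamma$, the atypical tame characters lie in $A_f$.

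Stratify $\Af^n$ by the coordinate tori. By Proposition \ref{prop:torus}, the right side of \eqref{eq:main} equals $\wt_{n-1}(R\Gamma_c(F)_\alpha)$. Let $\alpha$ be non-atypical. By Theorem \ref{thm:conc} (1) only $H^{n-1}(F)_\alpha$ contributes, and a Jordan block of size $m$ contributes $y^{m-1}+y^{m-3}+\dots+y^{1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By \eqref{eq:rec}, $\deg\Theta_B\le e$. The coefficient of $y^e$ is $1$ if $\Cone(B)$ contains no line, and $0$ otherwise. Distinct vectors of our family are not proportional, so $\dim L\ge2$ on every node with $E_+\ne\emptyset$. In \eqref{eq:main}, a node of $A\cap\ZZ^S$ contributes terms of degree at most $2|S|+1-n-\dim L$, which is at most $n-1$. So the blocks have size at most $n$, and $n_{s,n}$ is the coefficient of $y^{n-1}$. Only $S=\{1,\dots,n\}$ and $\dim L=2$ contribute to it.

For such a node, $\Cone(B_\tau)$ is the normal cone of $P$ along $\tau$ in an affine space of dimension $n-1$. So $P$ contributes $\mu(P)\sum_\tau(-1)^{\dim\tau}$ if $\dim P=n-1$, and $0$ otherwise. As $P$ contains no line, this alternating sum is $1$ if $P$ is bounded and $0$ if not.

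Here $L$ is spanned by $v_0$ and $(q,1)$, where $q$ is the farthest point of $A$ on some ray. The restriction of $P$ to $L$ is a node, with the same $\mu$, for the one-variable polynomial on this ray. By Proposition \ref{prop:torus} in one variable, the sum of $\mu$ over these nodes with $r_0=s$ is the dimension of the slope $s$ part of its permutation representation.

Apply the last coordinate of $M$, modulo $p$, to the first equation of \eqref{eq:system}. Only the terms with $p_i=1$ remain, so $\max_i r_i$ is attained at least twice. Write the points of $M^*_\RR$ as $(u,\zeta)$. Then $r_0=1+\zeta$, while $v\in A$ gives $\langle u,v\rangle+\zeta$. Since $E_+$ involves only points on the ray, this forces $\langle u,q\rangle=1$. Also $\zeta=s-1$. Thus
\[
P\simeq\{u\in\RR^n\mid\langle u,q\rangle=1,\ \ \langle u,v\rangle\le1-s\text{ for }v\in A\setminus\RR q\}.
\]
If this set is not empty, $q$ is a vertex of $\Gi(f)$, and the set is bounded exactly when $q$ is one of the $q_i$. By linear programming duality, the minimum of $\max_{v\in A\setminus\RR q_i}\langle u,v\rangle$ on the hyperplane $\langle u,q_i\rangle=1$ is $\theta_i$. So $\dim P=n-1$ if and only if $\theta_i<1-s$.
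\end{proof}

\begin{example}\label{ex:wild}
Let $p$ be odd and $0<m<p$. Consider the generic polynomial
\[
f=c_1(x_1^2x_2)^p+c_2(x_1^2x_2)^m+c_3x_1+c_4x_1x_2 .
\]
It is non-degenerate at infinity. Its polyhedron $\Gi(f)$ is independent of $m$ and meets the second axis only at $0$. The atypical faces are $\{0\}$ and the segment from $0$ to $(1,1)$, so only the trivial representation is atypical. There is one interior vertex $q_1=(2p,p)$, with $\theta_1=1/(2p)$. Over $\CC$ it gives one block of size $2$ for each non-trivial $p$-th root of unity.

In characteristic $p$, Example \ref{ex:one} shows that the wild part of the permutation representation of $f_1$ has dimension $p-1$ and slope $s=(p-m)/(p-1)$. For $m\ge2$ we have $s<1-\theta_1$, so $H^1(F)$ has $p-1$ wild Jordan blocks of size $2$. For $m=1$ we have $s=1$, so $N$ vanishes on the whole wild part.
\end{example}

\section{Comparison with the complex monodromies}\label{sec:5}

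We prove Theorem \ref{thm:tame} in a slightly more general form: for $H^j$ and $H^j_c$, and for polynomials on $U=\Af^n$ as well as Laurent polynomials on $U=\Gm^n$.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Put $\Gamma=\Gi(f)$. Let $R$ be the ring of Witt vectors of $\overline\FF_p$ if $p>0$, and $\overline\QQ$ if $p=0$. Embed $R$ in $\CC$. Take a smooth toric compactification $X_\Sigma\supset U$ over $R$ whose fan refines the normal fan of $\Gamma$. Call a toric divisor \emph{polar} if its supporting face is at infinity.

Consider the affine space over $R$ of polynomials with support in $\Gamma$. Let $Q$ be the locus where the associated section on $X_\Sigma$ is transversal to all orbits in the polar divisors. Its geometric points are the polynomials with polyhedron $\Gamma$ which are non-degenerate at infinity. It is open because the polar divisors are proper, and hence it is connected. Both $f$ and $\tilde f$ are geometric points of $Q$.

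Over $Q$, the zero divisor of the universal section and the toric boundary have relative normal crossings near the polar divisors. Blowing up the intersection of the zero divisor with a polar component of order $a$ separates them and creates a component of pole order $a-1$. Repeating this, as in \cite[Section 3]{TT}, we obtain a smooth proper $Q$-scheme $\widetilde X\supset U_Q$ with relative normal crossing boundary, on which $f$ extends to a morphism to $\mathbb P^1_Q$. Let $Y$ be the reduced fiber over $\infty$.

For $m\ge1$ let $\mathcal M$ be the lisse sheaf on $\mathbb G_{m,R}$, defined by the prime-to-$p$ Kummer coverings, whose monodromy at infinity is one Jordan block of size $m$ with eigenvalue $\lambda^{-1}$. Near $Y$, extend $f^*\mathcal M$ first across the boundary components not in $Y$, by zero in the case of $H_c^j$ and by the derived direct image in the case of $H^j$. Then extend it across $Y$ by the derived direct image, and call the result $\mathcal K$.

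The sheaf $f^*\mathcal M$ is tame along a relative normal crossing divisor. So the formation of $\mathcal K$ commutes with base change on $Q$, and its cohomology sheaves are lisse and tame on the strata of the boundary \cite[Th.\ finitude, Appendice]{SGA4h}. Consequently the direct images of $\mathcal K|_Y$ on $Q$ are lisse.

By proper base change, the $j$-th of these has stalk $H^j(I,R\Gamma(F)\otimes\mathcal M)$ at the point $f$, and likewise with compact supports. Its dimension is $\nu_j+\nu_{j-1}$, where $\nu_j$ is the dimension of the kernel of $N^m$ on $H^j(F)_\lambda$. By induction on $j$, each $\nu_j$ is constant on $Q$. As $m$ varies, these numbers determine the Jordan blocks. The complex monodromy is defined over $\QQ$, so its blocks depend only on the order of the eigenvalue.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:conc}]
It remains to prove (2) and (3) when $f$ is non-degenerate at infinity. Let $\gamma\neq\{0\}$ be an atypical face. After removing a torus factor, $f_\gamma$ is a Laurent polynomial in $\dim\gamma$ variables which is non-degenerate at infinity. All its faces at infinity are non-admissible faces of $\Gi(f)$.

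For a complex Laurent polynomial of this kind, every eigenvalue $\lambda\ne1$ of the monodromy at infinity satisfies $\lambda^{d_\delta}=1$ for some face at infinity $\delta\subset\gamma$ \cite[Proposition 4.3]{TT}. By Poincar\'e duality this also holds with compact supports. The comparison just proved transfers it to the tame constituents of $H^j_c(F_\gamma)$, which gives (2).

Under the assumption of (3), Euler's relation shows that a critical point of $f_\delta$ on the torus, for a face at infinity $\delta\subset\gamma$, would be a singular point of $\{f_\delta=0\}$. So there is none. For Laurent polynomials with this property, the sheaves $R^j(f_\gamma)_!\Ql$ are tamely ramified at infinity \cite[\S4]{DL}. This gives (3).
\end{proof}

\end{document}
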